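\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Convexity of the Parisi functional\\ by a change of variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panchenko proved that the Parisi functional is convex along one-sided
directions, and Auffinger and Chen extended this to all directions using
stochastic control. We give a short proof of convexity in all directions
that uses only a substitution in a one-dimensional Gaussian integral and
Jensen's inequality. It applies to every convex boundary condition.
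\end{abstract}

\section{The question and the main result.}

Fix $h\in\Reals$, a convex function $\Phi:\Reals\to\Reals$ and a smooth
convex function $\xi$. Given
$$
0=q_0\leq q_1\leq\ldots\leq q_{k+1}=1,
$$
let $\sigma_l=(\xi'(q_{l+1})-\xi'(q_l))^{1/2}$. Throughout, $z$ is a
standard Gaussian random variable, and $m^{-1}\log\e\exp mX$ stands for
$\e X$ when $m=0$. For $\vec m=(m_0,\ldots,m_k)\in[0,\infty)^{k+1}$, start
from $\Phi_{k+1}(\vec m,x)=\Phi(x)$ and, for $l=k,\ldots,0$, set
\begin{equation}
\Phi_l(\vec m,x)=\frac{1}{m_l}\log\e\exp m_l\Phi_{l+1}(\vec m,x+\sigma_l z).
\label{rec}
\end{equation}
Since $\Phi$ lies above an affine function, so does each
$\Phi_l(\vec m,\cdot)$, by Jensen's inequality. Hence
$$
\PP_k(\vec m)=\Phi_0(\vec m,h)
$$
is always defined, possibly equal to $+\infty$. When
$0=m_0\leq\ldots\leq m_k=1$, this is the value of the {\it Parisi
functional} $\PP$ on the step function equal to $m_l$ on $[q_l,q_{l+1})$.
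The choice $\Phi=\log\ch$ appears in the Parisi formula for the free energy
of the Sherrington-Kirkpatrick model \cite{Guerra}, \cite{T-P}.

Panchenko \cite{Pan} asked whether $\PP$ is convex. His main result,
Theorem 1 in \cite{Pan}, is the inequality
\begin{equation}
\PP_k(\vec n)-\PP_k(\vec m)\geq\nabla\PP_k(\vec m)\cdot(\vec n-\vec m)
\label{grad}
\end{equation}
for nondecreasing sequences $\vec m,\vec n$ such that the differences
$n_j-m_j$ all have the same sign. There $\Phi$ is smooth and symmetric, and
its growth is taken to be moderate, so that $\PP_k$ is finite and has the
gradient that appears in (\ref{grad}). We will prove the following
stronger statement.

\begin{theorem}\label{T1}
For every convex $\Phi:\Reals\to\Reals$, the function $\PP_k$ is convex on
$[0,\infty)^{k+1}$. In particular, wherever $\PP_k$ is finite and
differentiable, (\ref{grad}) holds for all $\vec n\in[0,\infty)^{k+1}$.
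\end{theorem}

What is new here is the proof. The argument in \cite{Pan} goes through a
series of correlation inequalities, and Chen \cite{C-PDE} shortened it by
combining some of them with a maximum principle. Convexity in all
directions, and even strict convexity for $\Phi=\log\ch$, is due to
Auffinger and Chen \cite{AC}. Their proof, like its streamlined version by
Jagannath and Tobasco \cite{JT}, represents $\PP$ as the value of a
stochastic control problem, in the manner of Bou\'e and Dupuis \cite{BD}.
Convexity follows quickly from this representation. The work lies in
establishing it, which takes the Parisi PDE, bounds on the derivatives of
its solution, It\^o's formula, and the solution of a stochastic differential
equation for the optimal control.

We will need none of these tools, and we will not differentiate $\Phi_l$ at
all. In place of the optimal control we use the increasing function that
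matches the quantiles of two densities on the line. Two ideas are taken from
\cite{AC}: to prove convexity jointly in $\vec m$ and $x$, and to shift the
Gaussian variable by an amount proportional to $m$. Computing with the
increasing map from the Gaussian measure is a familiar device, used for
instance in Talagrand's proof of the transportation inequality \cite{T-T}.
We do not address strict convexity.

For $\Phi=\log\ch$, the functional $\PP$ is Lipschitz in the $L_1$ norm on
step functions, and it extends by continuity to all nondecreasing
$m:[0,1]\to[0,1]$ (see \cite{Guerra}, \cite{AC}). Any two step functions can
be written with the same $(q_l)$, so Theorem \ref{T1} shows that this
extension is convex. The proof also gives the following fact, which contains
both corollaries in \cite{Pan}.

\begin{corollary}\label{C1}
If $f:\Reals^n\to\Reals$ is convex and $\vec z$ is a standard Gaussian
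vector in $\Reals^n$, then $m^{-1}\log\e\exp mf(\vec z)$ is convex in
$m\geq0$.
\end{corollary}

This is also known, even for $m$ of either sign. It was proved by stochastic
control in \cite{C-G}, and from Ehrhard's inequality in \cite{FMP}. It does
not suffice for Theorem \ref{T1}, because the function integrated in
(\ref{rec}) itself depends on $\vec m$.

\section{Proof of Theorem \ref{T1}.}

Everything rests on the fact that one step of (\ref{rec}) preserves joint
convexity. This is a form of the Gaussian inequality in Proposition 1 of
\cite{AC}, and we will prove it from scratch in the next section.

\begin{theorem}\label{T2}
Let $m:[0,1]\to[0,\infty)$ be affine. Let $F:[0,1]\times\Reals\to\Reals$ be
jointly convex, with $F(t,\cdot)$ Lipschitz for each $t$, and let
$$
G(t)=\frac{1}{m(t)}\log\e\exp m(t)F(t,z).
$$
Then $G(s)\leq(1-s)G(0)+sG(1)$ for all $s\in[0,1]$.
\end{theorem}

We first derive the results of Section 1 from it.

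\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
Suppose that $\Phi$ is Lipschitz. By (\ref{rec}), each $\Phi_l$ is then
finite and Lipschitz in $x$ with the same constant. We claim that $\Phi_l$
is jointly convex in $(\vec m,x)$. This is true for $l=k+1$. If it is true
for $l+1$, take any segment $(\vec m(t),x(t))$, $0\leq t\leq1$, and apply
Theorem \ref{T2} with
$$
m(t)=m_l(t),\qquad F(t,y)=\Phi_{l+1}(\vec m(t),x(t)+\sigma_l y).
$$
Here $G(t)=\Phi_l(\vec m(t),x(t))$, so the claim is true for $l$. The case
$l=0$ shows that $\PP_k$ is convex.

A general convex $\Phi$ is an increasing limit of Lipschitz convex
functions, namely, maxima of finitely many of its supporting lines. By
monotone convergence in each step of (\ref{rec}), the corresponding
functions $\PP_k$ increase to that of $\Phi$, which is therefore convex.
Finally, convexity gives
$$
\PP_k(\vec n)-\PP_k(\vec m)\geq
\frac{1}{t}\Bigl(\PP_k\bigl(\vec m+t(\vec n-\vec m)\bigr)-\PP_k(\vec m)\Bigr)
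$$
for $0<t\leq1$, and (\ref{grad}) is the limit as $t\downarrow0$.
\qed

\noindent{\bf Proof of Corollary \ref{C1}.}
As above, we can assume that $f$ is Lipschitz. Integrate out the coordinates
of $\vec z$ one at a time, applying the operation
$X\mapsto m^{-1}\log\e\exp mX$ in each. By Theorem \ref{T2}, every step
preserves joint convexity in $m$ and the remaining coordinates. After $n$
steps we obtain $m^{-1}\log\e\exp mf(\vec z)$.
\qed

\section{Proof of Theorem \ref{T2}.}

Let $\gamma$ be the standard Gaussian density. We begin with the change of
variables. The lemma below is the one-dimensional case of Caffarelli's
contraction theorem \cite{Caf}, applied to $T^{-1}$, and on the line it has
a direct proof.

\begin{lemma}\label{L1}
Let $\rho=e^{V}\gamma$ be a probability density, where $V:\Reals\to\Reals$
is convex. Then there is a $C^1$ function $T:\Reals\to\Reals$ such that
$$
\rho(T(a))\,T'(a)=\gamma(a)\quad\mbox{and}\quad T'(a)\geq1
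\quad\mbox{for all } a\in\Reals.
$$
\end{lemma}

\noindent{\bf Proof.}
Since $\rho$ is positive and continuous, the equation
\begin{equation}
\int_{-\infty}^{T(a)}\rho(y)\,dy=\int_{-\infty}^{a}\gamma(y)\,dy
\label{quant}
\end{equation}
defines a $C^1$ function $T$, and differentiating it gives
$\rho(T)T'=\gamma$. Fix $a$ and consider
$$
R(y)=\frac{\rho(T(a)+y)}{\gamma(a+y)},\qquad\mbox{so that}\quad
R(0)=\frac{1}{T'(a)}.
$$
The terms $y^2/2$ cancel in $\log R(y)$, leaving $V(T(a)+y)$ plus an affine
function of $y$. Thus $\log R$ is convex, and so $R\geq R(0)$ on at least
one of the half-lines $y\leq0$, $y\geq0$. By (\ref{quant}), the numerator
and the denominator of $R$ have equal integrals over each of these
half-lines. This forces $R(0)\leq1$.
\qed

\noindent{\bf Proof of Theorem \ref{T2}.}
We can assume that $m(t)>0$ on $[0,1]$. Indeed, $F(t,z)$ has all exponential
moments, so we can replace $m(t)$ by $m(t)+\eps$ and let $\eps\downarrow0$
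at the end.

Fix $s$. Let $T$ be the function given by Lemma \ref{L1} for the density
$$
\rho(y)=\gamma(y)\exp m(s)\bigl(F(s,y)-G(s)\bigr),
$$
and write $T(y)=y+m(s)u(y)$. The lemma says that $u'\geq0$. Therefore, for
every $t\in[0,1]$,
$$
T_t(y)=y+m(t)u(y)
$$
is a $C^1$ bijection of $\Reals$ with $T_t'\geq1$. Define $\psi_t(y)$ by
\begin{equation}
e^{m(t)\psi_t(y)}\gamma(y)=e^{m(t)F(t,T_t(y))}\,\gamma(T_t(y))\,T_t'(y).
\label{psi}
\end{equation}
This function has three properties.

\smallskip
(a) {\it $\psi_s(y)=G(s)$ for all $y$.} Since $T_s=T$, at $t=s$ the right
side of (\ref{psi}) equals
$e^{m(s)G(s)}\rho(T(y))T'(y)=e^{m(s)G(s)}\gamma(y)$.

\smallskip
(b) {\it $\e\psi_t(z)\leq G(t)$ for all $t$.} Integrating (\ref{psi}) in $y$
and substituting $x=T_t(y)$ on the right, we get
$\e\exp m(t)\psi_t(z)=\exp m(t)G(t)$. Hence the positive part of
$\psi_t(z)$ is integrable, and Jensen's inequality applies.

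\smallskip
(c) {\it $\psi_t(y)$ is convex in $t$ for each $y$.} Taking logarithms in
(\ref{psi}) and using $m^{-1}\log(1+mc)=\int_0^c(1+mr)^{-1}dr$, we find
\begin{equation}
\psi_t(y)=F\bigl(t,\,y+m(t)u(y)\bigr)-yu(y)-\frac{m(t)}{2}u(y)^2
+\int_0^{u'(y)}\frac{dr}{1+m(t)r}.
\label{explicit}
\end{equation}
The first term is the restriction of the convex function $F$ to a segment,
and the next two are affine in $t$. The last term is convex in $t$ because
$u'(y)\geq0$ and $1/(1+m(t)r)$ is convex in $t$ for each $r\geq0$.

\smallskip
By (a) and (c),
$$
G(s)=\psi_s(z)\leq(1-s)\psi_0(z)+s\psi_1(z).
$$
Taking expectations and using (b), we get $G(s)\leq(1-s)G(0)+sG(1)$.
\qed

\end{document}
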